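\documentclass[pre]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,latexsym,times}

\begin{document}

\title{Pollicott-Ruelle Resonances of Strongly Kicked Maps with Arbitrary Rotation Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, with proofs, the leading Pollicott-Ruelle resonances of area-preserving twist maps at large stochasticity parameter $K$. The results cover mixed systems with weak noise and analytic Anosov maps without noise. For nonlinear rotation numbers the angular relaxation rate generally stays finite as $K\to\infty$, and we compute its limit and first correction. The noise may decrease almost as fast as $K^{-1}$, or $K^{-2/3}$ in a resonant case, and both exponents are optimal for our relaxation bound. The same reduction gives the slow rate and all its transport coefficients. For the linear rotation number we obtain the leading quartet beyond its first approximation. The correction differs from the one proposed by Venegeroles, which we disprove for a noiseless map.
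\end{abstract}

\maketitle

\section{Introduction}

The decay of correlations in a chaotic map is encoded in the resolvent $(z-U)^{-1}$ of its evolution operator $U$. For an area-preserving map $U$ is unitary, but matrix elements of the resolvent between smooth functions may continue into the unit disc. The poles found there are the Pollicott-Ruelle (PR) resonances \cite{Pollicott,Ruelle}. In mixed systems, regular islands obstruct the continuation, and the resonances are defined after adding a weak noise.

For the noisy standard map, Khodas, Fishman and Agam summed the dominant Fourier paths and found a quartet of resonances of modulus of order $K^{-1/4}$ \cite{Khodas}. Blum and Agam obtained it variationally \cite{Blum}. Venegeroles treated general twist maps, first their slow rate \cite{V07} and then, for the linear rotation number only, their faster rate with a correction term \cite{V08}. These calculations are formal. On the rigorous side, resonances of analytic Anosov maps are eigenvalues on weighted Fourier spaces \cite{Faure}, and they are known exactly for special maps built from Blaschke products \cite{SBJ,Sewell}. For standard-like maps with polynomially small noise, Blumenthal, Xue and Young proved exponential decay of correlations \cite{BXY} (see also \cite{Tenaglia}). This bounds the resonances without locating them.

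We study the maps of Ref.~\cite{V08}, with the angular noise of Ref.~\cite{Khodas}:
\begin{equation}
I_{n+1}=I_n+Kf(\theta_n),\qquad \theta_{n+1}=\theta_n+\omega(I_{n+1})+\sigma\xi_{n+1}\quad \mbox{mod}\,2\pi .
\label{map}
\end{equation}
The $\xi_n$ are independent standard Gaussian variables. The rotation number $\omega$ (written $c\alpha$ in \cite{V08}) is a map of the circle, its period having been scaled to $2\pi$. We put
\begin{equation}
\mathcal{J}_k(x)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i[xf(\theta)-k\theta]},\qquad
\mathcal{G}_k(m)=\int_0^{2\pi}\frac{dI}{2\pi}\,e^{i[m\omega(I)-kI]},\qquad w_m=e^{-\sigma^2m^2/2}.
\end{equation}
In the linear rotation number (LRN) case $\omega(I)=I$, the faster rate $\gamma$ proposed in \cite{V08} is
\begin{equation}
e^{-\gamma}=\max_m\left|\sqrt{\mathcal{J}_{2m}(-mK)+\Gamma_m}\pm\tfrac12\mathcal{J}_{2m}(-mK)\right|,
\label{old}
\end{equation}
where $\Gamma_m$ is an explicit sum of products of two $\mathcal{J}$'s.

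Two classes of maps will be considered.

{\it Morse class.} The function $f$ is smooth and periodic, $\omega$ is smooth, all their critical points are nondegenerate, and $0<\sigma\le1$. Examples are the standard map ($f=\sin\theta$, $\omega=I$) and the Harper map ($f=\sin\theta$, $\omega=c\sin I$, $c\ne0$). Let $Z$ be the critical set of $f$. We set $\nu=1/2$ if some critical value of $\omega$ lies in $Z-Z$ mod $2\pi$, and $\nu=1$ otherwise. The noise is called {\it admissible} if, for a fixed $\delta\in(0,1)$,
\begin{equation}
\sigma^{2-\nu}\ge K^{-1+\delta}.
\label{noise}
\end{equation}

{\it Anosov class.} The functions $f$ and $\omega$ are real analytic with positive derivatives, $f(\theta+2\pi)=f(\theta)+2\pi$, $K$ is a positive integer, and $\sigma=0$. The Jacobian matrix then has positive entries, so the map of the torus is Anosov.

In both classes we show that the resonances approach the numbers
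\begin{equation}
\lambda_m=w_m\,\mathcal{G}_0(m),\qquad m\in\mathbb{Z}
\label{lambda}
\end{equation}
(Theorem 1), and we find the first correction (Theorem 2). This settles the case of nonlinear rotation numbers, left uncomputed in \cite{V08}, for these classes. In the LRN case all nontrivial $\lambda_m$ vanish. Theorem 3 then gives the formula that replaces (\ref{old}).

\section{Projection Operators}

We let $U$ act on observables. It is the adjoint of the Perron-Frobenius operator, which only conjugates the resonances. On functions $e^{iqI}u(\theta,I)$, with $u$ doubly periodic, it acts on $u$ as $U=ABN$, where
\begin{equation}
Au=e^{i\kappa f(\theta)}u(\theta,I+Kf(\theta)),\qquad Bu=u(\theta+\omega(I),I),\qquad N=e^{\sigma^2\partial_\theta^2/2},
\end{equation}
and $\kappa=Kq$. In the Morse class $\kappa$ may be complex, with $|\kappa|\le\kappa_0$. In the Anosov class $\kappa=0$. For $\kappa=0$ the matrix of $U$ on the modes $e^{i(m\theta+lI)}$ is
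\begin{equation}
\langle m',l'|U|m,l\rangle=w_m\,\mathcal{G}_{l'-l}(m)\,\mathcal{J}_{m'-m}(l'K).
\label{matrix}
\end{equation}

By a resonance we mean a nonzero pole of the continuation, from large $|z|$, of a matrix element of $(z-U)^{-1}$ between Fourier modes. Suppose the matrix of $U$ is bounded in a weighted norm $\|u\|^2=\sum W_{ml}^2|u_{ml}|^2$. Its powers have the same entries as on $L^2$, since they obey the same recursion. As the modes span the weighted space, the resonances are exactly the eigenvalues on it, in any region $|z|\ge\eta$ where the spectrum is discrete. We count them with algebraic multiplicity. Constants may depend on $f,\omega,\delta,\eta,\kappa_0$, but not on $K,\sigma,\kappa$ unless stated.

Our tool is the usual decomposition of the resolvent by projections \cite{Hasegawa,V08}, supplied with error bounds.

\medskip\noindent{\bf Lemma 1.} {\it Let $P$ be an orthogonal projection, $Q=1-P$, and $\Psi=PUQUP$. Suppose that $M=PUP$ is compact, $\|U\|=O(1)$, and, for a fixed $k$,
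\begin{equation}
\|(QU)^k\|+\|PUQU\|=O(\varepsilon).
\label{hyp}
\end{equation}
Fix $\eta>0$. For small $\varepsilon$ the spectrum of $U$ in $|z|\ge\eta$ is discrete, and in this region:

(a) If $\|(z-M)^{-1}\|\le(C\varepsilon)^{-1}$, with a suitable constant $C$, then $\|(z-U)^{-1}\|\le C(1+\|(z-M)^{-1}\|)$.

(b) A closed disc bounded by such points contains equally many eigenvalues of $U$ and of $M$.

(c) Suppose the disc has radius at most $1$, $(z-M)^{-1}=O(1)$ on its boundary, and it contains only one eigenvalue $\lambda$ of $M$, simple, with spectral projection $\Pi$. Then the eigenvalue of $U$ in the disc is
\begin{equation}
z=\lambda+\lambda^{-1}\,{\rm Tr}(\Pi\Psi)+O\big(\varepsilon^2+\|PU(QU)^2\|\big).
\label{pert}
\end{equation}}

\noindent{\it Proof.} By (\ref{hyp}), $(z-QU)^{-1}=O(1)$ for $|z|\ge\eta$. Put $R_Q=(z-QU)^{-1}Q$. Block elimination shows that $z-U$ is invertible exactly when $z-M-\Delta(z)$ is invertible on the range of $P$, and that
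\begin{eqnarray}
(z-U)^{-1}&=&(P+R_QUP)\,[z-M-\Delta(z)]^{-1}(P+PUR_Q)+R_Q,\\
\Delta(z)&=&PUQU(z-QU)^{-1}P=z^{-1}\Psi+O(\|PU(QU)^2\|).
\label{Delta}
\end{eqnarray}
The first expression in (\ref{Delta}) gives $\Delta=O(\varepsilon)$. Discreteness follows from the analytic Fredholm theorem, and (a) from a Neumann series.

For (b), replace $U$ by $U-tPUQ$ with $0\le t\le1$. This only multiplies $\Delta$ by $1-t$, so no eigenvalue crosses the boundary. At $t=1$ the operator is block triangular, and its eigenvalues in the disc are those of $M$.

For (c), take $\varphi\neq0$ with $(z-M)\varphi=\Delta(z)\varphi$. The operator $(z-M)^{-1}(1-\Pi)$ is holomorphic in the disc and is $O(1)$ on the boundary, hence also inside. Thus $\|(1-\Pi)\varphi\|=O(\varepsilon)\|\varphi\|$. Applying $\Pi$ gives $z-\lambda={\rm Tr}(\Pi\Delta)+O(\varepsilon^2)$, and (\ref{Delta}) gives (\ref{pert}). $\square$

\medskip
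From now on $P$ is the average over $I$. It commutes with $A$ and $N$, and
\begin{equation}
M=M_\kappa=e^{i\kappa f}M_0,\qquad M_0e^{im\theta}=\lambda_me^{im\theta}.
\label{M}
\end{equation}
This operator describes a random walk of the angle in which the momentum is drawn afresh at every step. It is implicit in the formal limit $K\to\infty$ of Ref.~\cite{V07}. The distribution of $\omega(I)$ has a density, so $\mathcal{G}_0(m)\to0$ as $|m|\to\infty$, and $|\mathcal{G}_0(m)|<1$ for $m\ne0$. In particular $M$ is compact. It remains to verify (\ref{hyp}).

\medskip\noindent{\bf Lemma 2.} {\it In the Morse class with admissible noise, (\ref{hyp}) holds on $L^2$ with $\varepsilon=K^{-\delta/16}$. Moreover, for $\kappa=0$ and any $0<\sigma\le1$, the operator $S=N^{1/2}$ satisfies
\begin{equation}
\|SQAS\|_{L^2}=O(K^{-1/2}\sigma^{-1}).
\label{SQAS}
\end{equation}}

\noindent{\it Proof.} Let $d(\theta)$ be the distance to $Z$, and let $\chi_h$ be the indicator of $\{d<h\}$, where $0<h\le1$.

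{\it Step 1: cancellation away from $Z$.} Let $g$ be the periodized Gaussian density of variance $\sigma^2$ or $\sigma^2/2$. Then $\|g\|_\infty+\|g'\|_1\le C/\sigma$. If $v=\partial_IV$ with $V$ doubly periodic, then
\begin{equation*}
v(t,I+Kf(t))=\frac{1}{Kf'(t)}\Big[\frac{d}{dt}V(t,I+Kf(t))-(\partial_\theta V)(t,I+Kf(t))\Big].
\end{equation*}
The set $\{d\ge h\}$ is a bounded number of arcs, on which the size and the total variation of $1/f'$ are $O(1/h)$. Integration by parts therefore gives
\begin{equation}
\Big|\int_{d(t)\ge h}g(t-\theta)\,e^{i\kappa f(t)}\,v(t,I+Kf(t))\,dt\Big|\le C\,\frac{\|V\|_\infty+\sigma\|\partial_\theta V\|_\infty}{K\sigma h}.
\label{parts}
\end{equation}
For $v=QSu$, with $u$ smooth, we can choose $V$ so that the numerator is $O(\|u\|_\infty)$. By approximation,
\begin{equation}
\|S(1-\chi_h)QAS\|_{L^\infty}\le \frac{C}{K\sigma h}.
\label{good}
\end{equation}
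Also $\|S\chi_hQAS\|_{L^\infty}\le Ch/\sigma$. The choice $h=K^{-1/2}$ gives the bound (\ref{SQAS}) on $L^\infty$. The adjoint is the same operator with $K$ replaced by $-K$, so the bound holds on $L^1$ as well. Interpolation proves (\ref{SQAS}).

Next apply (\ref{parts}) with $\kappa=0$ and $v=1_\Omega(I)-|\Omega|/2\pi$, where $\Omega$ is an arc. Given the state at time $j-1$, the momentum $I_j$ is fixed and $\theta_j$ is Gaussian. Hence, for $j\ge1$,
\begin{equation}
{\rm Prob}\big[d(\theta_j)\ge h,\ I_{j+1}\in\Omega\big]\le C|\Omega|\Big(1+\frac1{K\sigma h}\Big).
\label{prob}
\end{equation}

{\it Step 2: escape from $Z$.} We show that the kicks amplify the noise within a bounded number of steps, an idea also used for linear twist in \cite{BXY}. Put
\begin{equation*}
\tau=K^{-\delta/8},\qquad h_i=\tau^{4+i},\qquad k=\lceil8/\delta\rceil+1.
\end{equation*}
Let $i_*$ be the first $i\ge0$ with $h_i\le\sigma\tau$. Since $\sigma\ge K^{-1}$, we have $i_*\le k-1$. Let $E_i$ be the event that $d(\theta_j)<h_i$ for all $1\le j\le k-i$. We claim that
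\begin{equation}
{\rm Prob}[E_0]=O(\tau)\quad\mbox{uniformly in the initial point.}
\label{escape}
\end{equation}

Outside an event of probability $O(\tau)$, all of $|\xi_1|,\dots,|\xi_k|$ are at most $1/\tau$. Let $i<i_*$, so that $h_i>\sigma\tau$, and let $1\le j\le k-i-1$. On $E_i$ the quantity $\omega(I_{j+1})=\theta_{j+1}-\theta_j-\sigma\xi_{j+1}$ is then within $3h_i/\tau^2$ of the finite set $Z-Z$. By the definition of $\nu$, this confines $I_{j+1}$ to a bounded number of fixed arcs of length $O((h_i/\tau^2)^\nu)$. By (\ref{prob}), the probability that this happens together with $d(\theta_j)\ge h_{i+1}$ is at most
\begin{equation*}
C\Big(\frac{h_i}{\tau^2}\Big)^{\nu}\Big(1+\frac1{K\sigma h_i\tau}\Big)\le C\tau+\frac{C\tau^{-\nu-2}}{K\sigma^{2-\nu}}\le C\tau+C\tau^5.
\end{equation*}
Here we used $h_i\le\tau^4$, $h_i^{\nu-1}\le(\sigma\tau)^{\nu-1}$, and (\ref{noise}). Summing over $j$ gives ${\rm Prob}[E_i\setminus E_{i+1}]=O(\tau)$. Finally, ${\rm Prob}[E_{i_*}]\le{\rm Prob}[d(\theta_1)<\sigma\tau]=O(\tau)$. This proves (\ref{escape}).

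{\it Step 3: products.} Norms are now taken on $L^\infty$. Put $\chi=\chi_{h_0}$ and $Y=\chi QU$. Since $S$ commutes with $B$, and $K\sigma\ge\tau^{-8}$, the bound (\ref{good}) gives
\begin{equation*}
U(QU-Y)=ABS\,[S(1-\chi)QAS]\,BS=O(\tau^4).
\end{equation*}
Both $QU$ and $Y$ end with the factor $U$. Therefore
\begin{equation*}
PUQU=PUY+O(\tau),\qquad (QU)^{k+3}=QU\,Y^{k+2}+O(\tau).
\end{equation*}
The critical points of $\omega$ are nondegenerate, so $\{I:d(\theta+\omega(I))<h_0\}$ has measure $O(h_0^{1/2})$, uniformly in $\theta$. Thus $PU\chi=O(\tau^2)$ and $PUY=O(\tau^2)$. It follows that $Y^2=\chi UY+O(\tau^2)$, and by iteration
\begin{equation*}
Y^{k+2}=(\chi U)^{k+1}Y+O(\tau^2).
\end{equation*}
By (\ref{escape}), $(\chi U)^{k+1}=O(\tau)$. So $PUQU$ and $(QU)^{k+3}$ are $O(\tau)$ on $L^\infty$. They are $O(1)$ on $L^1$, hence $O(\tau^{1/2})$ on $L^2$. $\square$

\medskip
In the Anosov class, weights in the spirit of Ref.~\cite{Faure} take the place of the noise. Choose $\rho_1>0$ so small that $\omega$ is analytic for $|{\rm Im}\,I|\le\rho_1$ and $s_1=\min_I{\rm Im}\,\omega(I+i\rho_1)>0$. Choose $0<\rho<s_1/2$ in the same way for $f$, with $s=\min_\theta{\rm Im}\,f(\theta+i\rho)>0$. Shifting contours gives
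\begin{equation*}
|\mathcal{G}_k(m)|\le e^{-s_1|m|+\rho_1|k|},\qquad|\mathcal{J}_k(lK)|\le e^{-sK|l|+\rho|k|}.
\end{equation*}
Take $W_{ml}=\exp[-s_1|m|/2+(\rho_1+1)|l|]$. The entry (\ref{matrix}), multiplied by $W_{m'l'}/W_{ml}$, is at most
\begin{equation*}
\exp\big[-(s_1/2-\rho)(|m|+|m'|)-|l|-(sK-2\rho_1-1)|l'|\big].
\end{equation*}
Summing squares, we obtain for large $K$
\begin{equation}
\|U\|=O(1),\qquad\|QU\|=O(e^{-sK}).
\label{anosov}
\end{equation}
Thus (\ref{hyp}) holds with $k=1$ and $\varepsilon=e^{-sK}$.

\medskip\noindent{\bf Theorem 1.} {\it Consider a map of the Morse class with admissible noise, and put $\varepsilon=K^{-\delta/16}$, or a map of the Anosov class, and put $\varepsilon=e^{-sK}$. Fix $\eta>0$. The following hold for all sufficiently large $K$.

(a) Every resonance in $|z|\ge\eta$ is within $\eta$ of the spectrum of $M_\kappa$. A closed disc in $|z|\ge\eta$ whose boundary stays at distance $\eta$ from that spectrum contains as many resonances as eigenvalues of $M_\kappa$.

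(b) For $\kappa=0$, every resonance in $|z|\ge\eta$ equals $\lambda_m+O(\varepsilon)$ for some $m$.

(c) In the Morse class, let $\kappa=0$ and let $\Pi_0$ be the mean over the torus. If $\max_{m\ne0}|\mathcal{G}_0(m)|<R<1$, then
\begin{equation}
\|U^n-\Pi_0\|_{L^2}\le C_RR^n\qquad(n\ge0),
\label{relax}
\end{equation}
with $C_R$ independent of $K$ and $\sigma$.}

\medskip\noindent{\it Proof.} The compact operators $M_\kappa$ depend continuously in norm on $(\kappa,\sigma)$ in the compact set $|\kappa|\le\kappa_0$, $0\le\sigma\le1$. Their resolvents are therefore uniformly bounded at distance $\eta$ from their spectra, and Lemma 1 gives (a). Since $M_0$ is diagonal, the norm of its resolvent is the inverse distance to its spectrum, which gives (b).

For (c), Lemma 1 with $\eta<R$ shows that $U$ has exactly one eigenvalue in $|z|\ge R$, and that its resolvent is $O(1)$ on $|z|=R$. This eigenvalue is $1$, with projection $\Pi_0$. Integrating $z^n(z-U)^{-1}$ over the circle gives (\ref{relax}). $\square$

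\medskip
Neither exponent in (\ref{noise}) can be improved in (\ref{relax}). To see this we use the quadratic scaling near accelerator modes \cite{Karney}. Take the Harper map, for which $\nu=1/2$ exactly when $c\in\pi\mathbb{Z}$, and let $K\to\infty$ along $2\pi\mathbb{Z}$.

Put $\theta=\pi/2+x/K$ and $I=y/K$. If $K\sigma\to0$, the dynamics converges locally uniformly, in probability, to
\begin{equation*}
y'=y-x^2/2,\qquad x'=x+cy'.
\end{equation*}
If $c\in\pi\mathbb{Z}$, put instead $\theta_n=\pi/2+nc+K^{-2/3}x$ and $I=\pi/2+K^{-1/3}y$. The weaker condition $K^{2/3}\sigma\to0$ then gives the limit
\begin{equation*}
y'=y\mp x^2/2,\qquad x'=x-cy'^2/2.
\end{equation*}
These limit maps preserve area. Fix $n$, and let $u$ be the indicator of a unit square in the scaled variables at time $n$. Fatou's lemma gives $\liminf\|U^nu\|/\|u\|\ge1$, while $\|\Pi_0u\|/\|u\|\to0$. Hence $\liminf\|U^n-\Pi_0\|\ge1$ for every $n$, which contradicts (\ref{relax}).

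\section{Slow Relaxation Rate}

Consider the Morse class with admissible noise. The eigenvalue $1$ of $M_0$ is simple and is separated from the others uniformly in $\sigma$. For complex $\kappa$ in a fixed small disc it continues to a simple eigenvalue $\Lambda(\kappa)$ of $M_\kappa$, holomorphic in $\kappa$ \cite{Kato}. By Lemma 1(c), the corresponding resonance $e^{\gamma(q)}$ satisfies, uniformly in that disc,
\begin{equation}
\gamma(q)=\ln\Lambda(Kq)+O(K^{-\delta/16}).
\label{slow}
\end{equation}
The expression for $\gamma(q)$ in \cite{V07,V08} neglects terms of order $q^4$. No truncation in $q$ is made in (\ref{slow}). The resonance is also holomorphic in $\kappa$, so Cauchy's estimates give every transport coefficient:
\begin{equation}
K^{-j}\gamma^{(j)}(0)=(\ln\Lambda)^{(j)}(0)+O_j(K^{-\delta/16}),\qquad j\ge1.
\end{equation}
For any bounded range of $Kq$, Theorem 1(a) still locates the resonances in $|z|\ge\eta$.

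Let $f_m$ be the Fourier coefficients of $f$. Second-order perturbation theory for (\ref{M}) gives
\begin{equation*}
-(\ln\Lambda)''(0)=\sum_{m\ne0}|f_m|^2\Big(1+\frac{2\lambda_m}{1-\lambda_m}\Big).
\end{equation*}
The diffusion coefficient $D=-\gamma''(0)/2$ is therefore
\begin{equation}
D=\frac{K^2}{2}\sum_{m\ne0}|f_m|^2\,\frac{1+\lambda_m}{1-\lambda_m}+O(K^{2-\delta/16}).
\end{equation}
As $\sigma\to0$ the main term becomes the high-stochasticity limit derived formally in \cite{V07}. That limit is thus valid throughout the range (\ref{noise}).

\section{Faster Relaxation Rate}

Let $\kappa=0$, and let $e^{-\gamma}$ be the largest modulus of a resonance other than $1$. Suppose that $\mathcal{G}_0(m)\ne0$ for some $m\ne0$, that is, $\omega(I)$ is not uniformly distributed. Theorem 1 gives
\begin{equation}
e^{-\gamma}=\max_{m\ne0}\,w_m|\mathcal{G}_0(m)|+O(\varepsilon).
\label{fast}
\end{equation}
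The rate thus saturates at large $K$. For the Harper map, $\mathcal{G}_0(m)$ is the Bessel function $J_0(mc)$. For the Anosov maps with $\omega=I+b\sin I$, $|b|<1$, it is $J_{-m}(mb)$, whatever the kick.

The first correction comes from the matrix of $\Psi$, which by (\ref{matrix}) is
\begin{equation}
\Psi_{m,m'}=w_mw_{m'}\sum_{l\ne0}\mathcal{G}_{-l}(m)\,\mathcal{J}_{m-m'}(lK)\,\mathcal{G}_l(m').
\end{equation}

\noindent{\bf Theorem 2.} {\it Put $\varepsilon=K^{-1/2}\sigma^{-1}$ in the Morse class and $\varepsilon=e^{-sK}$ in the Anosov class, and let $\varepsilon$ be small. If $\lambda_m$ is at distance at least $\eta$ from $0$ and from every $\lambda_{m'}$ with $m'\ne m$, there is a simple resonance
\begin{equation}
z=\lambda_m+\Psi_{m,m}/\lambda_m+O(\varepsilon^2).
\end{equation}
If $f$ and $\omega$ are odd, then $\lambda_m=\lambda_{-m}$. If $m\neq0$ and the separation holds for $m'\ne\pm m$, this pair gives the two resonances
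\begin{equation}
z_\pm=\lambda_m+(\Psi_{m,m}\pm\Psi_{m,-m})/\lambda_m+O(\varepsilon^2).
\label{pair}
\end{equation}}

\noindent{\it Proof.} In the Morse class, $U(QU)^j=ABS\,[(SQAS)B]^jS$, which is $O(\varepsilon^j)$ for $j=1,2$ by (\ref{SQAS}). In the Anosov class the same bound follows from (\ref{anosov}). Hence Lemma 1(c) applies with error $O(\varepsilon^2)$. In the odd case, $U$ and $P$ commute with $(\theta,I)\mapsto(-\theta,-I)$. We then apply the lemma to even and odd functions separately, with eigenvectors $e^{im\theta}\pm e^{-im\theta}$. $\square$

\medskip
For the Harper map, (\ref{pair}) reads
\begin{equation}
z_\pm=w_m\Big\{J_0(mc)+\frac{2}{J_0(mc)}\sum_{l\ge1}J_l^2(mc)\big[(-1)^lJ_0(lK)\pm J_{2m}(lK)\big]\Big\}+O\Big(\frac1{K\sigma^2}\Big).
\end{equation}
The oscillating term has amplitude of order $K^{-1/2}$, which exceeds the error when $\sigma\gg K^{-1/4}$.

We turn to the LRN case. All nontrivial resonances now tend to zero, and a finer scale is needed. Label each mode by $(l,p)$, where $p=l+m$. By (\ref{matrix}), the only transitions are
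\begin{equation}
(l,p)\to(p,p')\quad\mbox{with amplitude}\quad w_{p-l}\,\mathcal{J}_{l-2p+p'}(pK).
\label{LRN}
\end{equation}
For $p=0$ this forces $p'=-l$. The constant mode $(0,0)$ decouples, and we remove it. In each class we now specify a small parameter $\varepsilon$ and a weight for which
\begin{equation}
\|U\|=O(1),\qquad\|QU\|=O(\varepsilon).
\label{H}
\end{equation}
The operator $QU$ consists of the transitions with $p\ne0$.

In the Morse class we fix $\sigma$, allow constants to depend on it, and put $\varepsilon=K^{-1/2}$. The weight $w_{p-l}^{1/2}$ turns $U$ into $SASB$, so (\ref{H}) follows from (\ref{SQAS}).

In the Anosov class, deform the real period, within the domain of analyticity of $f$, into any smooth closed contour $\mathcal{C}$ on which ${\rm Im}\,f>0$. Now let $s=\min_{\mathcal{C}}{\rm Im}\,f$ and $\rho=\max_{\mathcal{C}}|{\rm Im}\,\theta|$, and put
\begin{equation}
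\varepsilon=\int_{\mathcal{C}}\frac{|d\theta|}{2\pi}\,e^{-K\,{\rm Im}f(\theta)},\qquad\mbox{so that}\qquad|\mathcal{J}_k(pK)|\le\varepsilon\,e^{-(|p|-1)sK+\rho|k|}\quad(p\ne0).
\label{Jbound}
\end{equation}
Negative $p$ are covered by $\mathcal{J}_{-k}(-x)=\overline{\mathcal{J}_k(x)}$. With the weight $e^{(\rho+1)(|l|-|p|)}$, the entries with $p\ne0$ are at most
\begin{equation*}
\varepsilon\exp\big[-(|p|-1)sK+(4\rho+2)|p|-|l|-|p'|\big].
\end{equation*}
Those with $p=0$ equal $e^{-2(\rho+1)|l|}$. This proves (\ref{H}).

\medskip\noindent{\bf Theorem 3.} {\it In the LRN case, put $b_p=w_p^2|\mathcal{J}_{2p}(-pK)|$ for $p\ge1$. Suppose that $b_m\ge\eta\varepsilon$ and that $|b_m-b_p|\ge\eta\varepsilon$ for all $p\ne m$. Write $j_k=\mathcal{J}_{km}(-mK)$. For large $K$ there are four simple resonances
\begin{equation}
z_a=i^aw_m|j_2|^{1/2}+\frac12\,{\rm Re}\,\frac{j_1^2}{j_2}+(-1)^a\,\frac{w_{2m}|j_3|^2}{2|j_2|}+O(\varepsilon^{3/2}),\qquad a=0,1,2,3.
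\label{quartet}
\end{equation}
If $b_m$ is the largest of the $b_p$, these are the leading nontrivial resonances, and
\begin{equation}
e^{-\gamma}=w_m|j_2|^{1/2}+\frac12\left|{\rm Re}\,\frac{j_1^2}{j_2}+\frac{w_{2m}|j_3|^2}{|j_2|}\right|+O(\varepsilon^{3/2}).
\label{new}
\end{equation}}

\noindent{\it Proof.} Let $[p]=1$ for $p\ne0$ and $[0]=0$. Multiply the weight of the mode $(l,p)$ by $\varepsilon^{([p]-[l])/4}$, and put $T=\varepsilon^{-1/2}U$. The weighted entries of $T$ are the previous entries of $U$ multiplied by $\varepsilon^{([l]-2[p]+[p']-2)/4}$. For $p=0$ this factor is $1$. For $p\ne0$, (\ref{H}) shows that the block with given values of $[l]$ and $[p']$ has norm $O(\varepsilon^{([l]+[p'])/4})$.

Let $P_1$ project on the modes with exactly one vanishing label, and let $Q_1=1-P_1$. We have shown that
\begin{equation*}
\|T\|=O(1),\qquad\|P_1TQ_1\|+\|Q_1TP_1\|=O(\varepsilon^{1/4}),\qquad\|Q_1TQ_1\|=O(\varepsilon^{1/2}).
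\end{equation*}
Thus (\ref{hyp}) holds for $T$ and $P_1$ with $k=2$ and small parameter $\varepsilon^{1/2}$. Moreover $\|P_1T(Q_1T)^2\|=O(\varepsilon)$.

The operator $M=P_1TP_1$ is a direct sum, over $p\ge1$, of the cycles
\begin{equation*}
(0,p)\to(p,0)\to(0,-p)\to(-p,0)\to(0,p).
\end{equation*}
These are the alternating paths of Ref.~\cite{Khodas}. Their weighted entries tend to zero as $p\to\infty$, so $M$ is compact. On the $p$th cycle $M^4=(b_p/\varepsilon)^2$, and hence
\begin{equation*}
(\zeta-M)^{-1}=\frac{\zeta^3+\zeta^2M+\zeta M^2+M^3}{\zeta^4-(b_p/\varepsilon)^2}.
\end{equation*}
By the separation hypothesis, this is $O(1)$, uniformly in $p$, on small fixed circles around the four simple eigenvalues $i^a(b_m/\varepsilon)^{1/2}$. If $b_m$ is the largest, it is also $O(1)$ outside these circles for $|\zeta|\ge(b_m/\varepsilon)^{1/2}-c_0$, with a small fixed $c_0>0$. In that case Lemma 1(a) excludes any other resonance there.

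Put $\mu=i^ab_m^{1/2}$. Lemma 1(c), scaled back to $U$, gives
\begin{equation*}
z_a=\mu+\mu^{-1}{\rm Tr}(\Pi\,P_1UQ_1UP_1)+O(\varepsilon^{3/2}).
\end{equation*}
Here $\Pi=\frac14\sum_{n=0}^3(P_1UP_1/\mu)^n$ on the $m$th cycle, and $\Pi=0$ on the others. The trace does not depend on the weights, so we evaluate it from (\ref{LRN}). The only passages through $Q_1$ are $(0,p)\to(p,p')\to(p',0)$, with amplitude
\begin{equation*}
w_p\,w_{p'-p}\,\mathcal{J}_{p'-2p}(pK)\,\mathcal{J}_{p-2p'}(p'K).
\end{equation*}
The projection $\Pi$ must return $(p',0)$ to $(0,p)$, so $p,p'\in\{m,-m\}$. There are two cases.

For $p'=-p$, the amplitude is $w_mw_{2m}|j_3|^2$. The return takes one step and contributes $w_m/(4\mu)$.

For $p'=p$, the amplitude is $w_m\mathcal{J}_{-p}^2(pK)$. The return takes three steps and contributes $w_m^3\mathcal{J}_{2p}(-pK)/(4\mu^3)$.

Summing over $p=\pm m$, the trace equals
\begin{equation*}
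\frac{w_m^2w_{2m}|j_3|^2}{2\mu}+\frac{w_m^4\,{\rm Re}(j_1^2\,\overline{j_2})}{2\mu^3}.
\end{equation*}
Since $\mu^2=(-1)^aw_m^2|j_2|$, this proves (\ref{quartet}). The correction is real and $O(\varepsilon)$. For odd $a$ it changes the modulus only by $O(\varepsilon^{3/2})$, and the larger of $|z_0|$ and $|z_2|$ is (\ref{new}). $\square$

\medskip
For the standard map, $b_p\le C\varepsilon w_p$ by (\ref{H}). Together with the large-argument form of the Bessel functions, this shows that $b_1$ is the largest and satisfies the hypotheses whenever $K$ is large and $|\cos(K-\pi/4)|\ge3/4$. For such $K$,
\begin{equation}
e^{-\gamma}=e^{-\sigma^2/2}|J_2(K)|^{1/2}+\frac12\left|\frac{J_1^2(K)}{J_2(K)}+e^{-2\sigma^2}\frac{J_3^2(K)}{|J_2(K)|}\right|+O_\sigma(K^{-3/4}).
\label{standard}
\end{equation}
The first term is the result of \cite{Khodas}. At the maxima of $J_2$ we have $J_1=J_3=2J_2/K$, so the second term is negligible there for every $\sigma$. At the same points, (\ref{old}) contains the correction $J_2/2$, which is of order $K^{-1/2}$.

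Formula (\ref{old}) was stated without noise, so a decisive test requires $\sigma=0$. Fix $\rho>0$ and take the Anosov map with
\begin{equation}
f(\theta)=\theta+\frac{\sin\theta}{\cosh\rho},\qquad\omega(I)=I.
\end{equation}
Let $\mathcal{C}$ be the line ${\rm Im}\,\theta=\rho$. For real $t$,
\begin{equation*}
f(t+i\rho)=t+\sin t+i(\rho+\tanh\rho\,\cos t).
\end{equation*}
The imaginary part is positive and has a nondegenerate minimum at $t=\pi$, where the real part is $\pi+O((t-\pi)^3)$. For $m=1$, Laplace's method gives
\begin{equation*}
j_k=(-1)^{K+k}e^{-k\rho}\,\varepsilon\,[1+o(1)].
\end{equation*}
By (\ref{Jbound}), $\sup_{p\ge2}b_p=o(\varepsilon)$, so Theorem 3 applies for all large $K$. For even $K$ we have $j_2>0$ and
\begin{equation}
e^{-\gamma}=\sqrt{j_2}+j_2\cosh2\rho+o(j_2).
\end{equation}

On the other hand, the sum defining $\Gamma_m$ in \cite{V08} is $O(\varepsilon^2)$, uniformly in $m\neq0$, by (\ref{Jbound}). Hence (\ref{old}) predicts $\sqrt{j_2}+j_2/2+o(j_2)$. Since $\cosh2\rho>1$, formula (\ref{old}) fails at the order of the correction it introduces.

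\section{Concluding Remarks}

At large $K$, the resonances of order one of the maps (\ref{map}) are those of a random walk of the angle, Eq.~(\ref{M}). For mixed systems this holds for every large $K$, with no parameters excluded, down to the noise level (\ref{noise}). It gives the slow rate (\ref{slow}) and the faster rate (\ref{fast}) from a single operator. In the LRN case the walk loses its memory in one step. The leading resonances then form the quartet (\ref{quartet}), and (\ref{new}) replaces (\ref{old}). In the Anosov class the results on the faster rate concern the resonances of the deterministic map itself.

Some questions remain open. We make no claim about mixed maps with exactly zero noise, and (\ref{standard}) is proved only for fixed $\sigma$. The optimality of (\ref{noise}) refers to the bound (\ref{relax}). We have not located the resonances below that threshold, where the islands are expected to contribute their own.

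\begin{thebibliography}{99}

\bibitem{Pollicott} M. Pollicott, Invent. Math. {\bf 81}, 413 (1985).

\bibitem{Ruelle} D. Ruelle, Phys. Rev. Lett. {\bf 56}, 405 (1986).

\bibitem{Khodas} M. Khodas and S. Fishman, Phys. Rev. Lett. {\bf 84}, 2837 (2000); M. Khodas, S. Fishman, and O. Agam, Phys. Rev. E {\bf 62}, 4769 (2000).

\bibitem{Blum} G. Blum and O. Agam, Phys. Rev. E {\bf 62}, 1977 (2000).

\bibitem{V07} R. Venegeroles, Phys. Rev. Lett. {\bf 99}, 014101 (2007).

\bibitem{V08} R. Venegeroles, Phys. Rev. E {\bf 77}, 027201 (2008).

\bibitem{Faure} F. Faure and N. Roy, Nonlinearity {\bf 19}, 1233 (2006).

\bibitem{SBJ} J. Slipantschuk, O.F. Bandtlow, and W. Just, Nonlinearity {\bf 30}, 2667 (2017); {\it Resonances for rational Anosov maps on the torus}, arXiv:2211.05925.

\bibitem{Sewell} M. Pollicott and B. Sewell, Nonlinearity {\bf 36}, 110 (2023).

\bibitem{BXY} A. Blumenthal, J. Xue, and L.-S. Young, Commun. Math. Phys. {\bf 359}, 347 (2018).

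\bibitem{Tenaglia} G. Tenaglia, {\it Abundance of typical horseshoes for the random standard map}, arXiv:2609.12908.

\bibitem{Hasegawa} H.H. Hasegawa and W.C. Saphir, Phys. Rev. A {\bf 46}, 7401 (1992).

\bibitem{Karney} C.F.F. Karney, A.B. Rechester, and R.B. White, Physica D {\bf 4}, 425 (1982).

\bibitem{Kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976).

\end{thebibliography}

\end{document}
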